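# Pair correlations and the mean dimension of induced actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a countably infinite amenable group act on a compact metric space $X$. Shi and Zhang proved that the induced action on probability measures has infinite mean dimension if $X$ has positive entropy, and zero mean dimension otherwise. We give a short proof. The new observation is that the correlations of random signs along the edges of a graph of bounded degree can be prescribed independently, within a range that depends only on the degree bound. The proof uses no tilings, products of simplices or Wasserstein estimates. We also prove the standard inputs that earlier proofs quote, so the only non-elementary theorem used is Brouwer's fixed point theorem.

## 1. Introduction

Throughout, $\Gamma$ is a countably infinite amenable group acting continuously on a nonempty compact metric space $X$. It acts by push-forward on the space $\mathcal M(X)$ of Borel probability measures, which carries the weak-$*$ topology.

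**Theorem** (Shi–Zhang [SZ]).
$$h_{\rm top}(X,\Gamma)>0\iff \operatorname{mdim}(\mathcal M(X),\Gamma)>0\iff \operatorname{mdim}(\mathcal M(X),\Gamma)=\infty .$$

### Previous proofs

Burguet and Shi [BS] proved the theorem for $\Gamma=\mathbb Z$. They cut an independence set into blocks, attach a simplex to each block, and embed the product of these simplices in $\mathcal M(X)$. They then estimate Wasserstein distances to its faces and apply a generalized Lebesgue lemma, which they prove for this purpose.

Shi and Zhang [SZ] extended this argument to amenable groups, using the tiling theorem of [DHZ] and a further generalization of the Lebesgue lemma.

The simplest earlier proof we know is that of Liu and Qiao [LQ, §4], which also treats factor maps. It replaces the tilings by a greedy packing. It keeps the blocks, the products of simplices, the Wasserstein estimates and the generalized Lebesgue lemma.

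All three proofs quote the theorem that positive entropy gives independence sets of positive density [GW, HY, KL]. The zero entropy case is deduced from two further results: $\mathcal M(X)$ has zero entropy when $X$ does (Glasner–Weiss [GW]), and finite entropy implies zero mean dimension (Lindenstrauss–Weiss [LW]).

### What is new

The new argument is the proof of Proposition 1 in §3. As in [BS], we use measures supported on the points that witness independence. However, we do not cut the independence set into blocks, and we observe only the pair correlations
$$\int f(ax)f(bx)\,d\mu(x)$$
of a single function $f$, for nearby $a,b\in\Gamma$. Cauchy–Schwarz shows that there are many such pairs. One explicit formula makes their correlations the coordinates of an ordinary cube, so the classical Lebesgue lemma applies.

A reader who grants the results of [GW, KL, LW], as [SZ] does, needs only §3. That section replaces the tiling theorem and both main sections (§§3–4) of [SZ]. To make the paper self-contained, §4 proves the independence theorem and §5 proves the zero entropy case directly. These two sections streamline known ideas, which are credited there.

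## 2. Definitions and outline

Fix a Følner sequence $(F_n)$, so that $|KF_n|/|F_n|\to1$ for every nonempty finite $K\subset\Gamma$. Since $\Gamma$ is infinite, $|F_n|\to\infty$.

Let $\alpha$ be a finite open cover. We write $N(\alpha)$ for the least size of a subcover. The *order* of $\alpha$ is the largest number of members with a common point, minus one. We write $D(\alpha)$ for the least order of a finite open cover refining $\alpha$. For finite $F\subset\Gamma$ put $\alpha_F=\bigvee_{g\in F}g^{-1}\alpha$. By definition,
$$h_{\rm top}(X,\Gamma)=\sup_{\mathcal U}\lim_{n}\frac{\log N(\mathcal U_{F_n})}{|F_n|},\qquad
\operatorname{mdim}(\mathcal M(X),\Gamma)=\sup_{\alpha}\lim_{n}\frac{D(\alpha_{F_n})}{|F_n|},$$
where $\mathcal U$ and $\alpha$ range over the finite open covers of $X$ and $\mathcal M(X)$ respectively.

Given disjoint closed sets $A_+,A_-\subset X$, say that $Y\subset X$ *shatters* a finite set $J\subset\Gamma$ if for every choice of signs $\omega\in\{\pm1\}^J$ there is $x_\omega\in Y$ with
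$$ax_\omega\in A_{\omega_a}\quad\text{for all }a\in J .$$
The sets shattered by $X$ are the independence sets mentioned above. Consider the following condition.

> **(I)** There are disjoint closed sets $A_+,A_-\subset X$ and $\delta>0$ such that, for all large $n$, the space $X$ shatters a set $J\subset F_n$ with $|J|\ge\delta|F_n|$.

The Theorem follows at once from three propositions.

**Proposition 1.** *If (I) holds, then $\operatorname{mdim}(\mathcal M(X),\Gamma)=\infty$.*

**Proposition 2.** *If $h_{\rm top}(X,\Gamma)>0$, then (I) holds.*

**Proposition 3.** *If $h_{\rm top}(X,\Gamma)=0$, then $\operatorname{mdim}(\mathcal M(X),\Gamma)=0$.*

We use one classical fact from topology, and recall its standard proof.

**Lebesgue's lemma.** *If no member of a finite open cover $\beta$ of $[0,1]^d$ meets two opposite faces, then $\beta$ has order at least $d$.*

*Proof.* For $U\in\beta$, let $v_U\in\{0,1\}^d$ have $i$-th coordinate $1$ exactly when $U$ meets the face $\{t_i=0\}$. Let $(\rho_U)$ be a partition of unity subordinate to $\beta$. Then $G=\sum_U\rho_Uv_U$ maps each face into the opposite face. If the order is less than $d$, the image of $G$ lies in finitely many hyperplanes, so it misses an interior point. Compose $G$ with the radial projection from that point onto the boundary. The result is a continuous self-map of the cube with no fixed point, contradicting Brouwer's theorem. ∎

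## 3. The main argument: proof of Proposition 1

Choose $f\in C(X)$ with $f=1$ on $A_+$ and $f=-1$ on $A_-$. Fix a nonempty finite set $K\subset\Gamma$ and put $q=2|K|^2$. Choose a finite open cover $\alpha$ of $\mathcal M(X)$ such that each of the finitely many continuous functions
$$c_s(\mu)=\int f(x)f(sx)\,d\mu(x),\qquad s\in K^{-1}K,$$
varies by less than $1/q$ on every member of $\alpha$.

Let $F=F_n$, with $n$ so large that $|KF|\le2|F|$ and $X$ shatters a set $J\subset F$ with $|J|\ge\delta|F|$. The corresponding points $x_\omega$ satisfy $f(ax_\omega)=\omega_a$ for all $a\in J$.

**Step 1: a graph with many edges.** Join distinct $a,b\in J$ when $Ka\cap Kb\neq\emptyset$, that is, when $ba^{-1}\in K^{-1}K$. Let $E$ be the set of edges. The function $\sum_{a\in J}1_{Ka}$ is supported in $KF$, so Cauchy–Schwarz gives
$$(|K||J|)^2\le|KF|\sum_{a,b\in J}|Ka\cap Kb|\le2|F|\,|K|\,(|J|+2|E|).$$
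Since $\delta|F|\le|J|\le|F|$, it follows that
$$|E|\ge\frac{\delta^2|K|-2}{4}\,|F|.\tag{1}$$

**Step 2: a cube of measures.** Every vertex has degree less than $|K|^2$, so every edge meets fewer than $q$ other edges. Greedy colouring therefore partitions $E$ into $q$ matchings $E_1,\dots,E_q$, some possibly empty. For $t\in[0,1]^E$ and $\omega\in\{\pm1\}^J$ define
$$p_{j,t}(\omega)=2^{-|J|}\prod_{\{a,b\}\in E_j}(1+t_{ab}\,\omega_a\omega_b),\qquad
\mu_t=\frac1q\sum_{j=1}^q\sum_{\omega}p_{j,t}(\omega)\,\delta_{x_\omega}.$$

The edges in $E_j$ are disjoint. Hence $p_{j,t}$ is a product of probability distributions: each pair $\{a,b\}\in E_j$ has law $\frac14(1+t_{ab}\omega_a\omega_b)$, and each remaining sign is uniform. In particular, every sign has mean zero. So for distinct $a,b\in J$, the mean of $\omega_a\omega_b$ under $p_{j,t}$ is $t_{ab}$ if $\{a,b\}\in E_j$, and is $0$ otherwise.

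Thus $t\mapsto\mu_t$ is a continuous map $[0,1]^E\to\mathcal M(X)$. Each edge $\{a,b\}\in E$ lies in exactly one matching, so
$$c_{ba^{-1}}(a\mu_t)=\int f(ax)f(bx)\,d\mu_t(x)=\frac{t_{ab}}q.\tag{2}$$

**Step 3: Lebesgue's lemma.** Suppose $\mu_t$ and $\mu_{t'}$ lie in one member of $\alpha_F$. Then for each $a\in J$, the measures $a\mu_t$ and $a\mu_{t'}$ lie in one member of $\alpha$. By (2), $|t_{ab}-t'_{ab}|<1$ for every edge $\{a,b\}$.

Hence every finite open cover refining $\alpha_F$ pulls back to an open cover of $[0,1]^E$ in which no member meets two opposite faces. Pulling back does not increase the order, so $D(\alpha_F)\ge|E|$.

The cover $\alpha$ does not depend on $n$. Therefore (1) gives
$$\operatorname{mdim}(\mathcal M(X),\Gamma)\ge\frac{\delta^2|K|-2}{4}.$$
Since $\Gamma$ is infinite, $|K|$ can be arbitrarily large. ∎

## 4. Independence: proof of Proposition 2

This statement is known [GW, HY, KL]. The reduction to two sets is Blanchard's [Bl]. The induction is a form of the halving argument of Alon, Hanneke, Holzman and Moran [AHHM], which counts shattered sets as in Pajor's proof of the Sauer–Shelah lemma [Pa].

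Let $\{U_1,\dots,U_\ell\}$ be an open cover of positive entropy. Choose closed sets $C_i\subset U_i$ that cover $X$. The join of the covers $\{U_i,X\setminus C_i\}$ refines the given cover, and $N$ is submultiplicative under joins. So one of these two-set covers has positive entropy. Write it as
$$\mathcal V=\{X\setminus A_+,\ X\setminus A_-\},$$
where $A_+$ and $A_-$ are disjoint and closed.

For $Y\subset X$ and finite $F\subset\Gamma$, let $N(Y,F)$ be the least number of members of $\mathcal V_F$ that cover $Y$, with $\mathcal V_\emptyset=\{X\}$. Let $S(Y,F)$ be the number of subsets of $F$ shattered by $Y$. We claim that for every $p>0$,
$$N(Y,F)\le S(Y,F)^p\,(1+2^{-p})^{|F|}.\tag{3}$$

We use induction on $|F|$, for all $Y$ at once. If $F=\emptyset$, both sides are $1$ when $Y\ne\emptyset$ and $0$ otherwise.

Now let $F=F'\sqcup\{g\}$ and put $Y_\pm=Y\cap g^{-1}A_\pm$. If $J\subset F'$ is shattered by $Y_+$ or by $Y_-$, then it is shattered by $Y$. If it is shattered by both, then $Y$ also shatters $J\cup\{g\}$. Hence
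$$S(Y_+,F')+S(Y_-,F')\le S(Y,F).$$
By symmetry we may assume that $S(Y_+,F')\le S(Y,F)/2$. Each of the sets $Y_+$ and $Y\setminus Y_+$ lies in a member of $g^{-1}\mathcal V$. So, by the induction hypothesis,
$$N(Y,F)\le N(Y_+,F')+N(Y,F')\le(2^{-p}+1)\,S(Y,F)^p\,(1+2^{-p})^{|F'|}.$$
This proves (3).

Choose $c>0$ with $N(X,F_n)\ge e^{2c|F_n|}$ for all large $n$, and then $p>0$ with $1+2^{-p}\le e^c$. By (3), for large $n$ the space $X$ shatters at least $e^{c|F_n|/p}$ subsets of $F_n$. For $0<\delta<1$, the binomial theorem shows that the number of subsets of $F_n$ of size at most $\delta|F_n|$ is at most
$$\delta^{-\delta|F_n|}(1+\delta)^{|F_n|}\le(e/\delta)^{\delta|F_n|}.$$
So (I) holds as soon as $\delta\log(e/\delta)<c/p$. ∎

## 5. Zero entropy: proof of Proposition 3

We combine Maurey's sampling argument [Pi] with the random choice used in [LW, Theorem 4.2]. Barak [Ba] uses this combination to bound the mean dimension of an open cover in terms of its entropy. In place of his volume estimates and retractions onto skeleta, we use a union bound and the classical covering by shifted grids (cf. [Os]).

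Fix a finite open cover $\alpha$ of $\mathcal M(X)$, and write $\mu(\varphi)=\int\varphi\,d\mu$. There is a nonempty finite set $\Phi\subset C(X)$ with the following property:

> Every set of measures on which each $\mu\mapsto\mu(\varphi)$, $\varphi\in\Phi$, varies by at most $1$ lies in a member of $\alpha$.

Indeed, after rescaling test functions, every $\mu$ has a neighbourhood $\{\nu:|\nu(\varphi)-\mu(\varphi)|<2\text{ for all }\varphi\in\Phi_\mu\}$ inside a member of $\alpha$, with $\Phi_\mu$ finite and nonempty. Finitely many of the smaller neighbourhoods, with $1$ in place of $2$, cover $\mathcal M(X)$. Let $\Phi$ be the union of the corresponding sets $\Phi_\mu$.

Fix $0<\eta<1$. Define $\varepsilon>0$ by $(6\varepsilon)^\eta=1/4$, and fix an integer $m>\max_{\varphi\in\Phi}\|\varphi\|_\infty^2/(\eta\varepsilon^2)$. Let $\mathcal U$ be a finite open cover of $X$ on whose members each $\varphi\in\Phi$ varies by at most $\varepsilon$.

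Put $F=F_n$, $d=|\Phi||F|$ and $r=\lceil\eta d\rceil$. Since the entropy is zero, $N(\mathcal U_F)^m<2^d$ for all large $n$. Fix such an $n$ and define
$$T:\mathcal M(X)\to\mathbb R^d,\qquad T\mu=\big((g\mu)(\varphi)\big)_{\varphi\in\Phi,\ g\in F}.$$
By the choice of $\Phi$, the preimage under $T$ of any translate of $(0,1)^d$ lies in a member of $\alpha_F$.

**Step 1: sampling.** Form a set $Z$ by choosing one point from each member of a smallest subcover of $\mathcal U_F$. For every $x\in X$ there is then $z\in Z$ with $\|T\delta_x-T\delta_z\|_\infty\le\varepsilon$. The set
$$V=\Big\{\frac1m\sum_{j=1}^mT\delta_{z_j}:\ z_1,\dots,z_m\in Z\Big\}$$
has fewer than $2^d$ elements.

Given $\mu$, sample $x_1,\dots,x_m$ independently from $\mu$. By Chebyshev's inequality, each coordinate of $\frac1m\sum_jT\delta_{x_j}-T\mu$ exceeds $\varepsilon$ in absolute value with probability at most $\eta$. So for some sample this happens in at most $\eta d\le r$ coordinates. Replacing each $x_j$ by a corresponding point of $Z$, we obtain $v\in V$ that is within $2\varepsilon$ of $T\mu$ in all but at most $r$ coordinates.

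**Step 2: a random shift.** Choose $\theta$ uniformly in $[0,1]^d$. The probability that, for some $v\in V$, the vector $v-\theta$ has at least $r$ coordinates within $3\varepsilon$ of $\mathbb Z$ is at most
$$|V|\binom dr(6\varepsilon)^r<2^d\cdot2^d\cdot4^{-d}=1.$$
Fix $\theta$ outside this event. By Step 1, for every $\mu$ the vector $T\mu-\theta$ has fewer than $2r$ coordinates within $\varepsilon$ of $\mathbb Z$.

**Step 3: shifted grids.** Fix distinct numbers $s_1,\dots,s_{2r}\in(0,\varepsilon)$. By Step 2, for every $\mu$ some $s_j$ is not the fractional part of any coordinate of $T\mu-\theta$. Hence the open cubes
$$\theta+w+(s_j,s_j+1)^d,\qquad w\in\mathbb Z^d,\quad1\le j\le2r,$$
cover $T(\mathcal M(X))$. Only finitely many of them meet this compact set, and cubes with the same $j$ are disjoint. Their preimages therefore form a finite open cover of order at most $2r-1$ that refines $\alpha_F$. Thus
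$$D(\alpha_{F_n})\le2r-1\le2\eta|\Phi||F_n|+1$$
for all large $n$.

Divide by $|F_n|$, let $n\to\infty$, and then let $\eta\to0$. Since $\Phi$ depends only on $\alpha$, we get $D(\alpha_{F_n})/|F_n|\to0$. This proves Proposition 3 and completes the proof of the Theorem. ∎

## 6. Remarks

**Factor maps.** The same argument gives the relative statement proved in [LQ, §4]: if a factor map $\pi:X\to X'$ has positive relative entropy, then $\pi_*:\mathcal M(X)\to\mathcal M(X')$ has infinite relative mean dimension. The relative invariants are defined by computing $N$ and $D$ on each fibre and taking the supremum over fibres. Apply (3) with $Y$ a fibre $\pi^{-1}(y)$ that maximizes $N(Y,F_n)$. All the points $x_\omega$ then lie in this fibre, so all the measures $\mu_t$ of §3 lie in the single fibre $\pi_*^{-1}(\delta_y)$.

**Rates.** The lower bound in §3 is linear in $|K|$, whereas the block constructions give bounds exponential in the block size. This makes no difference to the Theorem. We do not address the rates of divergence studied in [BS] for Lipschitz maps.
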